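\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CB{{\mathcal B}}
\def\CM{{\mathcal M}}
\def\CO{{\mathcal O}}
\def\CP{{\mathcal P}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\hr}{\widehat{\rho}}

\title{Real diffusions with arbitrary low-lying spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the inverse problem for the bottom of the spectrum of irreversible diffusions. On any closed Riemannian manifold of dimension at least two, every real matrix with spectrum in the open right half-plane is the low-lying part of an operator $-\Delta+b\cdot\nabla$, Jordan blocks included. The other non-zero eigenvalues can be placed as far to the right as desired. The same holds with a prescribed invariant measure if the diffusivity is small, and for the exponentially small eigenvalues of Langevin generators. In particular, the spectral gap of a diffusion on a given surface can have any multiplicity.
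\end{abstract}

\maketitle

\section{Introduction}

Let $P=-\Delta+b\cdot\nabla$, where $b$ is a smooth real vector field on a closed connected Riemannian manifold or, under a confinement condition, on $\R^d$. The relaxation of the associated diffusion is governed by the eigenvalues of $P$ with smallest real part and by their Jordan blocks. This paper determines what these can be.

The reversible version of the question is classical. In dimension at least three, Colin de Verdi\`ere \cite{CdV87} proved that any finite list of positive numbers, with multiplicities, is the beginning of the non-zero spectrum of the Laplacian of some metric (see \cite{Ja12} for Witten Laplacians). On surfaces there is an obstruction. By Cheng's theorem \cite{Ch76}, the multiplicity of the first non-zero eigenvalue is bounded in terms of the topology, by $3$ on the sphere, and this remains true when $b$ is a gradient. For a general drift, the reality of the coefficients and the maximum principle give the following restriction.

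\begin{remark}\sl \label{r1}
The eigenvalue $0$ of $P$ is algebraically simple and the others have positive real part. For $R>0$, the part of $P$ associated with the eigenvalues in $\{\re z\le R\}$ is similar to $0\oplus A$, where $A$ is a real matrix with spectrum in $\{\re z>0\}$.
\end{remark}

The classes of generators whose spectrum is understood obey much stronger restrictions. The spectrum of an Ornstein--Uhlenbeck operator is stable under addition \cite{MPP02}. A Markov generator on $N$ states satisfies $|\im\lambda|\le\cot(\pi/N)\re\lambda$ \cite{DD46}. At low temperature $h$, for a Gibbs measure given by a Morse function and coefficients which are classical symbols, the Eyring--Kramers law \cite{BGK05,HKN04,LM20,BLM} forces the exponentially small eigenvalues to satisfy
\begin{equation}\label{e1}
|\im\lambda|=\CO(h^\infty)\re\lambda .
\end{equation}
Within this last class, Bony and Michel showed that the spectral gap need be neither real nor semisimple.

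\begin{theorem}[Bony--Michel \cite{BM}]\sl \label{t0}
There are such generators on $\R^2$ whose spectral gap is given by a pair of exponentially small non-real eigenvalues, and others for which it is an exponentially small eigenvalue with a Jordan block of size two.
\end{theorem}

Their examples come from splitting a double eigenvalue of a Witten Laplacian with three wells. The imaginary part, or the off-diagonal entry of the block, is $\CO(h^\infty)$ times the real part. Since the perturbed operator is self-adjoint and acts in the plane, Cheng's bound limits the size of the configurations that this method can reach.

Several other works are related to the question. The enlargement of the spectral gap by an incompressible drift is studied in \cite{CKRZ08,FHPS10,LNP13}. Pol\'a\v cik \cite{Po95} realizes finite dimensional dynamics in scalar parabolic equations, starting from a multiple eigenvalue inside the spectrum. The non-zero spectra of primitive matrices were characterized by Boyle and Handelman \cite{BH91}. Recently, Shiraishi \cite{Sh26} showed that a non-real second eigenvalue of a Markov chain gives no lower bound on its entropy production. None of these results prescribes the bottom of the spectrum of a diffusion.

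We prove that Remark \ref{r1} is the only restriction, in every dimension $d\ge2$ and for every metric.

\section{Statement of the results}

We fix once and for all a real $n\times n$ matrix $A$ and a number $R$ such that
\begin{equation}\label{e2}
\sigma(A)\subset\{z\in\C;\ 0<\re z<R\}.
\end{equation}
If an operator $P$ has finitely many eigenvalues in $\{\re z\le R\}$, we denote by $P^{\le R}$ its restriction to the sum of the corresponding generalized eigenspaces. The symbol $\simeq$ stands for similarity.

\begin{theorem}[Arbitrary low-lying spectrum]\sl \label{t1}
Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$, or the Euclidean space $\R^d$ with $d\ge2$. There is a smooth real vector field $b$ on $M$ such that $P=-\Delta+b\cdot\nabla$ satisfies
\[
P^{\le R}\simeq0\oplus A .
\]
\end{theorem}

Here $P$ acts on $L^2(\mu)$, where $\mu$ is the invariant probability measure. On $\R^d$, the field $b$ is a positive multiple of $x$ outside a compact set.

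The conclusion is exact, and the metric is not modified. Taking $A=\lambda I_n$, we see that on any surface, the round sphere for instance, the spectral gap can be a real eigenvalue with $n$ independent eigenfunctions. Thus Cheng's bound has no irreversible counterpart. The gap can also carry a Jordan block of any size. It can be a pair $\lambda,\overline\lambda$ with $\im\lambda/\re\lambda$ as large as we wish, with no other non-zero eigenvalue in a prescribed left half-plane, and in particular no harmonic near $2\lambda$. The theorem is false for $d=1$, where eigenspaces have dimension at most two.

Since $P$ is sectorial, Theorem \ref{t1} says that every stable linear system describes the return to equilibrium of some diffusion.

\begin{corollary}\sl \label{c1}
Let $P$ be given by Theorem \ref{t1}. There are linearly independent real functions $e_1,\dots,e_n$, dual bounded linear forms $e_1^*,\dots,e_n^*$ and $C>0$ such that, for $t\ge0$ and $u\in L^2(\mu)$,
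\[
\Big\Vert e^{-tP}u-\int u\,d\mu-\sum_{j,k}(e^{-tA})_{jk}\,e_k^*(u)\,e_j\Big\Vert\le Ce^{-Rt}\Vert u\Vert .
\]
\end{corollary}

In sampling and in fluid mixing, the invariant measure is imposed and one may only add a drift which preserves it. This is also the form of the non-real example of Theorem \ref{t0}. For a smooth positive probability density $\mu$ on $M$, let $\div_\mu=\mu^{-1}\div\circ\mu$ and $\Delta_\mu=\div_\mu\circ\nabla$.

\begin{theorem}[Prescribed invariant measure]\sl \label{t2}
Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$, and let $\mu$ be a smooth positive probability density on $M$. There is $\kappa_0>0$ such that, for every $0<\kappa\le\kappa_0$, some smooth real vector field $b$ with $\div_\mu b=0$ satisfies
\[
(-\kappa\Delta_\mu+b\cdot\nabla)^{\le R}\simeq0\oplus A .
\]
\end{theorem}

Some smallness of $\kappa$ is necessary, because the non-zero eigenvalues have real part at least $\kappa$ times the spectral gap of $-\Delta_\mu$. The theorem applies for example to a passive scalar in a steady incompressible flow on the flat two-torus.

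Our last result concerns metastable eigenvalues. As in \cite{BM}, we write $d_f=e^{-f/h}\circ h\nabla\circ e^{f/h}$.

\begin{theorem}[Low temperature]\sl \label{t3}
Let $d\ge2$ and $S>0$. There is a Morse function $f$ on $\R^d$, equal to $|x|^2$ outside a compact set, with the following property. For $h$ small enough, there are a smooth real function $f_h$ and a smooth real vector field $b_h$ such that $f_h-f$ and $b_h$ are supported in a fixed compact set, $\div(e^{-2f_h/h}b_h)=0$,
\begin{equation}\label{e3}
\partial^\alpha(f_h-f)=\CO(h),\qquad\partial^\alpha b_h=\CO\big(h^{(1-|\alpha|)/2}\big)\qquad\text{for all }\alpha,
\end{equation}
and the operator $P=d_{f_h}^*d_{f_h}+\frac12(b_h\cdot h\nabla+h\div\circ\,b_h)$ on $L^2(\R^d)$ satisfies
\[
P^{\le Rhe^{-2S/h}}\simeq0\oplus he^{-2S/h}A .
\]
\end{theorem}

Thus an irreversible drift which tends uniformly to $0$ can produce metastable oscillations that are much faster than their damping. There is no conflict with \eqref{e1}: the field $b_h$ varies on the scale $h^{1/2}$ near the saddle points, so it is not a classical symbol. The function $f$ depends on $A$ and $R$ and has many wells. We obtain no bound on their number, nor on the size of $b$ in Theorems \ref{t1} and \ref{t2} or of $C$ in Corollary \ref{c1}.

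The general plan is that of \cite{CdV87}: one solves the problem on a graph, in a way which is stable under perturbation, and then approximates the graph by the manifold. The main new step is in Section \ref{s3}. We show that any non-zero eigenvalue of a Markov generator can be deleted, without moving the others in a given half-plane, by attaching a long and rarely used excursion to a single state. This operation preserves planarity. It uses two ideas from other fields: the realization of a rational transform by a chain of exponential phases \cite{OC91}, and the interpolation by zero-free functions from the theory of strong stabilization \cite{YBL74}. In Section \ref{s4}, we build a planar generator having $A$ somewhere in its spectrum and we delete everything else. Section \ref{s5} turns this generator into a diffusion. The three theorems are proved in Sections \ref{s6}, \ref{s7} and \ref{s8}.

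\section{Spectral properties of fans}\label{s3}

A \emph{generator} on a finite set $V$, with $|V|\ge2$, is a matrix of the form
\[
(Qu)_i=\sum_{j\ne i}q_{ij}(u_i-u_j),\qquad q_{ij}\ge0 .
\]
Its graph joins $i$ and $j$ when $q_{ij}+q_{ji}>0$. All our generators are irreducible.

Let $i\in V$ and let $a_1,\dots,a_L,\nu_1,\dots,\nu_L$ be positive numbers. To \emph{attach a fan at $i$} is to add $L$ new states, with a jump of rate $a_k$ from $i$ to the $k$-th new state and a jump of rate $\nu_k$ from the $k$-th new state to the preceding one. The state preceding the first one is $i$. The new generator $Q'$ is irreducible, and its graph is planar if that of $Q$ is.

If we eliminate the new states from $Q'-z$, the Schur complement is $Q-z$ with the function
\begin{equation}\label{e4}
\phi=\sum_{k=1}^La_k\Big(1-\prod_{j\le k}\frac{\nu_j}{\nu_j-z}\Big)
\end{equation}
added to the entry $(i,i)$. We call $\phi$ the \emph{response} of the fan. Writing $(Q-z)^{(i)}$ for the matrix $Q-z$ without its row and column $i$, we get
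\begin{equation}\label{e5}
\det(Q'-z)=\prod_{k=1}^L(\nu_k-z)\,\Big(\det(Q-z)+\phi\det(Q-z)^{(i)}\Big).
\end{equation}
Given $\nu>0$, it is convenient to use the variable $w=\nu/(\nu-z)$. The first lemma provides a large supply of responses.

\begin{lemma}\sl \label{l1}
Let $\alpha>0$, $l\ge0$ and $0<\mu_0<\dots<\mu_l<\nu$. Set
\[
\theta_j=1-\frac{\mu_j}{\nu},\qquad p(w)=\prod_{j=0}^l(1-\theta_jw),\qquad G_0(w)=\frac{\alpha p(w)}{1-\theta_0w}.
\]
Let $r>1/\theta_0$, with $r<1/\theta_1$ if $l\ge1$. If a real polynomial $G$ is close enough to $G_0$ on $\{|w|\le r\}$, then, for all large $N$, the function $\phi=(1-w)G/p$ is the response of a fan with
\[
(\nu_1,\dots,\nu_L)=(\underbrace{\nu,\dots,\nu}_{N},\mu_l,\dots,\mu_0).
\]
\end{lemma}

\begin{proof}
Expand $\phi(w)=\phi(0)-\sum_{k\ge1}\phi_kw^k$. When $G=G_0$, we have $\phi_k=\alpha(1-\theta_0)\theta_0^{k-1}$. If $|G-G_0|\le\epsilon$ on the disc, $\phi$ is modified by $\psi/(1-\theta_0w)$, where $\psi$ is holomorphic and $\CO(\epsilon)$ on the disc. Since $r\theta_0>1$, the Cauchy inequalities show that $\phi_k$ is modified by $\CO(\epsilon)\theta_0^k$. For $\epsilon$ small enough, we then have $\phi_k\ge c\theta_0^k$ for all $k\ge1$, with $c>0$. On the other hand, $\phi_k=\sum_jc_j\theta_j^k$ for $k$ large, with $c_j\in\R$, and necessarily $c_0>0$. Hence, for $N$ large,
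\begin{equation}\label{e6}
\phi(0)-\phi(w)=\sum_{k=1}^N\phi_kw^k+w^N\sum_{j=0}^l\frac{c_j\theta_j^{N+1}}{1-\theta_j}\,t_j,
\qquad t_j=\frac{(1-\theta_j)w}{1-\theta_jw}=\frac{\mu_j}{\mu_j-z}.
\end{equation}
The products $t_l,\ t_lt_{l-1},\dots,\ t_l\cdots t_0$ form a basis of the span of the $t_j$. The coordinates of $t_0$ in this basis are positive, as one sees by applying
\[
t_0=\frac{\mu_0}{\mu_j}\,t_j+\Big(1-\frac{\mu_0}{\mu_j}\Big)t_jt_0
\]
successively for $j=l,\dots,1$. Since $c_0>0$ and $\theta_j<\theta_0$ for $j\ge1$, the last sum in \eqref{e6} also has positive coordinates when $N$ is large. Therefore $\phi(0)-\phi(w)=\sum_ka_k\prod_{j\le k}\nu_j/(\nu_j-z)$ with all $a_k>0$. At $w=1$, this gives $\phi(0)=\sum_ka_k$, and \eqref{e4} follows.
\end{proof}

The point is that Lemma \ref{l1} puts no condition on $G$ outside a disc slightly larger than the unit disc. To exploit this, we need some terminology. A holomorphic function $F$ is \emph{real} if $F(\overline w)=\overline{F(w)}$. For a polynomial $\Lambda$, we write $F\equiv\widetilde F\bmod\Lambda$ if $F$, $\widetilde F$ and $(F-\widetilde F)/\Lambda$ are holomorphic near the zeros of $\Lambda$.

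\begin{remark}\sl \label{r2}
Let $H_0,\Lambda$ be real polynomials, and let $F$ be a real function such that $(F-H_0)/\Lambda$ is holomorphic near a closed disc centered at $0$. Replacing this quotient by its Taylor polynomials, we see that $F$ is a uniform limit on the disc of real polynomials $H\equiv H_0\bmod\Lambda$.
\end{remark}

Let $\chi(z)=\det(A-z)$. A fan is called \emph{adapted} if no $\nu_k$ is a zero of $\chi$ and $\nu_1=\dots=\nu_{2n}$. From now on, $\nu>R$ is so large that $|\nu-\lambda|<\nu$ for all $\lambda\in\sigma(A)$. The polynomial $\chi^\sharp(w)=w^n\chi(\nu-\nu/w)$ then has no zero in the closed unit disc.

\begin{lemma}\sl \label{l2}
For every real polynomial $F(z)$, there is an adapted fan whose response satisfies $\phi\equiv F\bmod\chi^2$.
\end{lemma}

\begin{proof}
Take $l=0$, $\alpha=1$ and $1<1/\theta_0<r$, where $\chi^\sharp$ has no zero in $\{|w|\le r\}$. By Hermite interpolation, there is a real polynomial $H_0\equiv pF/(1-w)\bmod(\chi^\sharp)^2$. By Remark \ref{r2}, $G_0$ is a uniform limit on the disc of real polynomials $G\equiv H_0\bmod(\chi^\sharp)^2$. It remains to apply Lemma \ref{l1}.
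\end{proof}

\begin{proposition}[Deletion of an eigenvalue]\sl \label{p1}
Let $Q$ be an irreducible generator, and let $z_*\notin\{0\}\cup\sigma(A)$ be an eigenvalue of $Q$ with $\re z_*\le R$. One can attach to $Q$ an adapted fan with $\phi\equiv0\bmod\chi^2$ in such a way that the following holds. In $\{\re z\le R\}$, the eigenvalues of $Q'$, repeated according to algebraic multiplicity, are those of $Q$ with one copy of $z_*$ removed, together with one copy of $\overline{z_*}$ if $z_*\notin\R$.
\end{proposition}

\begin{proof}
We have $\partial_z\det(Q-z)=-\sum_i\det(Q-z)^{(i)}$. Hence there is a state $i$ such that $\det(Q-z)^{(i)}$ vanishes at $z_*$ to a lower order than $\det(Q-z)$, possibly to order zero. The fan will be attached at $i$.

Take $\nu$ larger than the diagonal entries of $Q$. Then $T=I-Q/\nu$ is a primitive stochastic matrix. We write
\[
\det(I-wT)=(1-w)D(w),\qquad\det(I-wT)^{(i)}=C(w).
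\]
By the Perron--Frobenius theorem, there is $r_1>1$ such that $DC\chi^\sharp$ has no zero in $\{|w|\le r_1\}$. We have $Q-z=\frac\nu w(I-wT)$ and $\mu_j-z=\frac\nu w(1-\theta_jw)$. So, for a fan as in Lemma \ref{l1}, formula \eqref{e5} reads
\begin{equation}\label{e7}
\det(Q'-z)=\Big(\frac\nu w\Big)^{|V|+L}(1-w)\big(pD+\nu^{-1}wGC\big).
\end{equation}
The half-plane $\{\re z\le R\}$ is mapped into $\{0<|w|\le r_2\}$, with $r_2=\nu/(\nu-R)$.

\emph{Choice of $p$.} Let $w_*$ correspond to $z_*$, and choose $1<1/\theta_0<1/\theta_1<r_1$. If $z_*\notin\R$, we take $l=1$ and $D_0=(1-w/w_*)(1-w/\overline{w_*})$. If $z_*\in\R$, then $w_*>r_1$, and we take $l=2$, $\theta_2=1/w_*$ and $D_0=1-w/w_*$. In both cases, $D=D_0D_1$ for a real polynomial $D_1$, and
\begin{equation}\label{e8}
p(w)D_0(w)=(1-\theta_0w)(1-\theta_1w)\,|1-w/w_*|^2\qquad\text{for }w\in\R .
\end{equation}
Our aim is to make the last factor in \eqref{e7} equal to $D_1U$, where $U$ has no zero in $\{|w|\le r_2\}$. Set
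\[
\Lambda=w\,(\chi^\sharp)^2\,\frac{C}{\gcd(C,D_1)} .
\]
The only zero of $\Lambda$ in $\{|w|\le r_1\}$ is the simple zero $0$. By the choice of $i$, $\Lambda$ does not vanish at $w_*$ or $\overline{w_*}$. Thus $pD_0$ does not vanish at the zeros of $\Lambda$, and by \eqref{e8} it is positive at the real ones. Consequently, $pD_0$ has a real holomorphic logarithm near the zeros of $\Lambda$. Interpolating it, we get a real polynomial $H_0$ with $H_0(0)=0$ and $e^{H_0}\equiv pD_0\bmod\Lambda$.

\emph{Choice of $\alpha$ and $r$.} For $G=G_0$, the last factor in \eqref{e7} is $D_1U_0$, where
\[
U_0=\frac{pD_0}{1-\theta_0w}\big(1-\theta_0w+\alpha\beta(w)\big),\qquad\beta=\frac{wC}{\nu D}.
\]
The function $\beta$ is holomorphic near $\{|w|\le r_1\}$ and positive on $]0,r_1]$. Fix $\alpha>0$ small. By Rouch\'e's theorem, $1-\theta_0w+\alpha\beta$ has exactly one zero in this disc. This zero lies in $]1/\theta_0,r_1[$, since the function is positive at $1/\theta_0$ and negative at $r_1$. Hence there is $r\in\,]1/\theta_0,1/\theta_1[$ such that $U_0$ has no zero in $\{|w|\le r\}$.

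\emph{Choice of $G$.} As $U_0(0)=1$, the function $U_0$ has a real logarithm near $\{|w|\le r\}$ which vanishes at $0$. By Remark \ref{r2}, there is a real polynomial $H\equiv H_0\bmod\Lambda$ as close as we wish to $\log U_0$ on this disc. The function $(e^H-pD_0)/\Lambda$ is entire. Using Remark \ref{r2} again, we approximate $e^H$ on $\{|w|\le\max(r,r_2)\}$ by a real polynomial $U\equiv pD_0\bmod\Lambda$. In this way, $U$ has no zero in $\{|w|\le r_2\}$ and is as close as we wish to $U_0$ on $\{|w|\le r\}$. Now let
\[
G=\frac{\nu D_1(U-pD_0)}{wC}.
\]
By the definition of $\Lambda$, this is a real polynomial divisible by $(\chi^\sharp)^2$. Moreover, $G-G_0=\nu D_1(U-U_0)/(wC)$ is as small as we wish on the circle $|w|=r$, and therefore on the disc. Lemma \ref{l1} provides an adapted fan with response $(1-w)G/p\equiv0\bmod\chi^2$. The last factor in \eqref{e7} is $D_1U$, whereas $\det(Q-z)=(\nu/w)^{|V|}(1-w)D_0D_1$. This proves the proposition.
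\end{proof}

\section{Construction of the planar generator}\label{s4}

Jordan blocks are destroyed by small perturbations, so we have to work with families of operators. Let $\gamma$ be the positively oriented boundary of a rectangle contained in $\{0<\re z<R\}$, symmetric about the real axis and enclosing $\sigma(A)$. Let $\CB\subset M_n(\R)$ be a closed ball of center $A$ and radius $\delta>0$.

For $\tau\in\CB$, consider an operator $P_\tau$ with compact resolvent on an $L^2$ space, and bounded linear maps $\iota_\tau:\C^n\to L^2$ and $\ell_\tau:L^2\to\C^n$, all commuting with complex conjugation. We call this family \emph{admissible} if the following two conditions hold.

$1)$ For every $\tau\in\CB$, the spectrum of $P_\tau$ in $\{\re z\le R\}$ consists of the algebraically simple eigenvalue $0$ and of $n$ eigenvalues inside $\gamma$, counted with algebraic multiplicity.

$2)$ The real matrices
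\[
M_k(\tau)=\frac1{2\pi\mathrm{i}}\oint_\gamma z^k\,\ell_\tau(z-P_\tau)^{-1}\iota_\tau\,dz,\qquad k=0,1,
\]
are continuous in $\tau$, $M_0(\tau)$ is invertible, and $\Vert M_0(\tau)^{-1}M_1(\tau)-\tau\Vert<\delta$ on $\CB$.

Since $\CB$ is compact, the inequality in $2)$ survives uniformly small perturbations of $M_0$ and $M_1$.

\begin{lemma}\sl \label{l3}
Every admissible family has a member such that $P_\tau^{\le R}\simeq0\oplus A$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projector of $P_\tau$ associated with $\gamma$, so that $M_k=\ell_\tau P_\tau^k\Pi\iota_\tau$. Since $\Pi$ has rank $n$ and $M_0$ is invertible, $\Pi\iota_\tau$ is an isomorphism onto the range of $\Pi$. In this basis, the matrix of $P_\tau$ is $M_0^{-1}M_1$. The continuous map $\tau\mapsto A+\tau-M_0(\tau)^{-1}M_1(\tau)$ sends $\CB$ into itself. It has a fixed point by Brouwer's theorem, and $M_0^{-1}M_1=A$ at this point.
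\end{proof}

\begin{proposition}\sl \label{p2}
There are a connected planar graph with vertex set $V\supset\{1,\dots,n\}$, a ball $\CB$ and an admissible family of generators $(Q_\tau)_{\tau\in\CB}$ on $V$, continuous in $\tau$, such that $q_{ij}>0$ if and only if $i$ and $j$ are adjacent. Here $\ell_\tau$ is the restriction to $\{1,\dots,n\}$ and $\iota_\tau$ is the extension by zero.
\end{proposition}

\begin{proof}
\emph{Step 1: a planar circuit.} In the annulus $(\R/\Z)\times\R$, we put $n$ \emph{terminals} at the points $(0,1),\dots,(0,n)$. For each ordered pair $(i,j)$, we draw two wires from $(0,i)$ to $(1,j)$. They are graphs of functions of $t\in[0,1]$, oriented by increasing $t$. We take all wires in general position: over $0<t<1$, they meet only at finitely many transverse double points.

We now add \emph{internal} vertices, each with a non-zero real \emph{gain}. Fix $c>\max|A_{ij}|$, and let $\tau$ be close to $A$. On the two wires from $i$ to $j$, away from the crossings, we put a vertex with gain $c-\tau_{ij}$ and a vertex with gain $-c$ respectively. Each crossing is then treated by a signed version of the planar crossover of circuit theory \cite{Mc81}. We put a vertex at the crossing, vertices $a,a'$ just before and after it on the first wire, and vertices $b,b'$ just before and after it on the second one. These five vertices have gain $1$. We add two bypasses $a\to\bullet\to b'$ and $b\to\bullet\to a'$, one above and one below the crossing, whose middle vertices have gain $-1$.

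The result is a strongly connected planar oriented graph. Its internal vertices span no oriented cycle, since $t$ increases along the edges. Define the weight of a path as the product of the gains of its internal vertices. At a crossing, the total weight is $1$ from $a$ to $a'$ and from $b$ to $b'$, and it is $1-1=0$ from $a$ to $b'$ and from $b$ to $a'$. So the wires do not interact, and the total weight of the paths from the terminal $i$ to the terminal $j$ through internal vertices is $(c-\tau_{ij})-c=-\tau_{ij}$.

Let $Q^0$ be the generator with rate $1$ on each oriented edge. Let $\CM_\tau(z)$ be the matrix having the off-diagonal entries of $Q^0$, the diagonal entry $-z$ at each terminal, and the inverse of the gain as diagonal entry at each internal vertex. Its internal block is triangular for a suitable ordering, and invertible. Expanding the inverse of this block as a finite sum over paths, we find that
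\begin{equation}\label{e9}
\text{the Schur complement of }\CM_\tau(z)\text{ on the terminals is }\tau-z .
\end{equation}

\emph{Step 2: correcting the diagonal.} Let $\chi_\tau(z)=\det(\tau-z)$. Suppose that a generator $Q$ is obtained from $Q^0$ as follows, with fans whose rates $\nu_k$ avoid $\sigma(\tau)$. First, at each vertex $v$ of $Q^0$, one attaches a fan with
\begin{equation}\label{e10}
\phi\equiv\CM_\tau(z)_{vv}-Q^0_{vv}+z\quad\bmod\chi_\tau^2 .
\end{equation}
Then one attaches successively, at old or new states, finitely many fans with
\begin{equation}\label{e11}
\phi\equiv0\quad\bmod\chi_\tau^2 .
\end{equation}
We eliminate the fans from $Q-z$ in the reverse order, and then the internal vertices. Near $\sigma(\tau)$, each eliminated block is invertible and the congruences are preserved. By \eqref{e9}, the final Schur complement satisfies $\Sigma(z)\equiv\tau-z\bmod\chi_\tau^2$. Since $\chi_\tau(\tau-z)^{-1}$ is a polynomial, $\Sigma=(\tau-z)(I+\chi_\tau K)$ with $K$ holomorphic near $\sigma(\tau)$. This has two consequences:
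\begin{equation}\label{e12}
\begin{gathered}
\det(Q-z)/\chi_\tau(z)\text{ is holomorphic and non-zero near }\sigma(\tau),\\
\ell(Q-z)^{-1}\iota-(\tau-z)^{-1}=\Sigma^{-1}-(\tau-z)^{-1}\text{ is holomorphic near }\sigma(\tau).
\end{gathered}
\end{equation}

\emph{Step 3: the generator $Q_A$.} Take $\tau=A$. Lemma \ref{l2} provides adapted fans satisfying \eqref{e10}. We then apply Proposition \ref{p1} as long as there is an eigenvalue in $\{\re z\le R\}$ outside $\{0\}\cup\sigma(A)$. The total multiplicity of these eigenvalues decreases each time, so the process stops. We obtain an irreducible generator $Q_A$ with a planar graph. By \eqref{e12}, its spectrum in $\{\re z\le R\}$ consists of $0$ and of the eigenvalues of $A$, with the same multiplicities.

\emph{Step 4: the family.} For $\tau$ near $A$, we modify the rates $a_1,\dots,a_{2n}$ of each fan so that \eqref{e10} and \eqref{e11} still hold. By \eqref{e4}, this is a real linear system of size $2n$ for each fan, which depends continuously on $\tau$. It is invertible. Indeed, the functions $1-w^k$, $1\le k\le2n$, span the products of $1-w$ by the polynomials in $w$ of degree less than $2n$, and $1-w$ does not vanish on $\sigma(\tau)$. They are therefore a basis of the real functions modulo $\chi_\tau^2$. The solutions are continuous in $\tau$, and they are positive on a small ball $\CB$.

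This defines $Q_\tau$. If $\CB$ is small enough, $1)$ holds by continuity and $\sigma(\tau)$ is inside $\gamma$. By \eqref{e12}, the $n$ eigenvalues inside $\gamma$ are those of $\tau$, and $M_0(\tau)=I$, $M_1(\tau)=\tau$. So the family is admissible. It remains admissible if we add a small constant to the two rates $q_{ij}$ and $q_{ji}$ of each edge of its graph, which makes them all positive.
\end{proof}

\section{Construction of the diffusion}\label{s5}

Let $(Q_\tau)$ be given by Proposition \ref{p2}, and fix $S>0$. In this section, limits are taken as $h\to0$ and all estimates are uniform in $\tau\in\CB$. We orient each edge arbitrarily and write $e=(i,j)$. Let $\varpi$ be the invariant probability of $Q_\tau$, and set
\[
F_{ij}=\varpi_iq_{ij},\qquad J_e=F_{ij}-F_{ji},\qquad c_e=\frac{F_{ij}-F_{ji}}{\log F_{ij}-\log F_{ji}},
\]
with $c_e=F_{ij}$ if $F_{ij}=F_{ji}$. These numbers are continuous in $\tau$, $c_e>0$, and $\sum_j(F_{ij}-F_{ji})=0$ for all $i$. Each vertex will become a well of mass $\varpi_i$. Each edge will become a saddle point of conductance $c_e$, crossed by the current $J_e$.

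\begin{lemma}\sl \label{l4}
There is a Morse function $f$ on $\R^d$, equal to $|x|^2$ outside a compact set, with the following properties.

$1)$ Its local minima are points $m_i$, $i\in V$, and $f=|x-m_i|^2$ near $m_i$.

$2)$ Its other critical points in $\{f\le S+1\}$ are points $s_e$, one for each edge. Near $s_e$, we have $f=S-t^2+|\xi|^2$ in Euclidean coordinates $(t,\xi)\in\R\times\R^{d-1}$ centered at $s_e$.

$3)$ If $e=(i,j)$, the half-axes $t<0$ and $t>0$ enter the components of $\{f<S\}$ containing $m_i$ and $m_j$ respectively.
\end{lemma}

\begin{proof}
The graph is planar, so it embeds in $\R^d$. A regular neighborhood $\mathcal N$ of it has one $0$-handle for each vertex and one $1$-handle for each edge. This handle decomposition gives a Morse function on $\mathcal N$ with the required critical points and values, equal to $S+1$ on $\partial\mathcal N$. In a large ball, the closure of each component of the complement of $\mathcal N$ meets $\partial\mathcal N$. By \cite[Theorem 8.1]{Mi65}, the function extends to this ball with values larger than $S+1$ and no further local minimum, and we continue it by $|x|^2$. Finally, we compose it with a compactly supported diffeomorphism which makes Morse coordinates Euclidean near the $m_i$ and the $s_e$.
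\end{proof}

Fix $0<\eta<1/2$ so small that the normal form $2)$ holds near the boxes $\{|t|\le3\eta,\ |\xi|\le3\eta\}$, that these boxes are disjoint, and that $\eta^2<S$. Let $C_e=\{|t|\le\eta,\ |\xi|\le2\eta\}$. Let $\chi_i\ge0$ be a cutoff equal to $1$ near $m_i$ and supported in a small ball around $m_i$. Choose a positive function $k_\tau$, depending continuously on $\tau$ in $C^\infty$, equal to $\varpi_i$ on the support of $\chi_i$, to $c_e$ on the large box around $s_e$, and to $1$ outside a fixed compact set. We define
\[
\rho=\Big(\frac{\pi h}2\Big)^{-d/2}k_\tau e^{-2f/h},\qquad\varepsilon=\frac2{\pi h}e^{-2S/h},\qquad\hr=\frac\rho\varepsilon,\qquad\omega_i=\frac{\chi_ie^{-2f/h}}{\int\chi_ie^{-2f/h}} .
\]
Let $G_1(t)$ and $G_2(\xi)$ be the probability densities proportional to $e^{-2t^2/h}$ and $e^{-2|\xi|^2/h}$. The number $\varepsilon$ has been chosen so that
\begin{equation}\label{e13}
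\hr=c_e\,G_2(\xi)/G_1(t)\qquad\text{on the large box around }s_e .
\end{equation}
We multiply $G_1$ and $G_2$ by fixed cutoffs, equal to $1$ near $0$ and supported in the open balls of radius $\eta/2$. After normalization, we get probability densities $\widetilde G_1$ and $\widetilde G_2$.

A vector field $Y$ is called \emph{negligible} if $\int|Y|^2/\hr\to0$. We will meet three kinds of negligible fields:

(a) fields of size $\CO(h^{-C})$ supported in $\{f\le S-\eta^2/2\}$, where $\hr$ is exponentially large;

(b) products of $\hr$ by a bounded field supported in $\{S+\eta^2\le f\le S+2\eta^2\}$, where $\hr$ is exponentially small;

(c) products of $Z_e:=\mathbf 1_{C_e}G_2(\xi)\partial_t$ by a bounded function which tends uniformly to $0$ near $s_e$. Indeed, $|Z_e|^2/\hr=c_e^{-1}\mathbf 1_{C_e}G_1G_2$ is bounded in $L^1$ and concentrates at $s_e$.

\smallskip
\emph{The current.} Let $\vartheta\in C_0^\infty(]-2\eta,2\eta[)$ be equal to $1$ on $[-\eta,\eta]$, and let $e=(i,j)$. The divergence of $\vartheta(t)\widetilde G_2(\xi)\partial_t$ is the sum of two functions with integrals $1$ and $-1$. They are supported in the components of $\{f<S-\eta^2/2\}$ containing $m_i$ and $m_j$ respectively. In a connected open set, the divergence has a continuous linear right inverse, with compactly supported values, on the smooth functions of mean zero supported in a given compact set. We can thus add a field of type (a), whose derivatives are also bounded by powers of $1/h$, to obtain a real field $Y_e\in C_0^\infty$ such that
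\begin{equation}\label{e14}
\div Y_e=\omega_i-\omega_j,\qquad Y_e-Z_e\text{ is negligible}.
\end{equation}
Set $J=\sum_eJ_eY_e$. Then $\div J=0$. Using \eqref{e13} near the saddle points and the size of $\hr$ elsewhere, we get
\begin{equation}\label{e15}
\int|J|^2/\hr=\CO(1),\qquad\partial^\alpha(J/\hr)=\CO\big(h^{-(1+|\alpha|)/2}\big).
\end{equation}

\smallskip
\emph{The operator.} Let $\<\cdot,\cdot\>$ and $\Vert\cdot\Vert$ be the scalar product and the norm of $L^2(\rho\,dx)$, and let $\Vert v\Vert_*^2=\int\hr\,|\nabla v|^2$. On the space $\mathcal V$ where both quantities are finite, consider the form
\[
a(u,v)=\int(\hr\,\nabla u+uJ)\cdot\nabla\overline v\,dx=\int\big(\hr\,\nabla u\cdot\nabla\overline v-\overline v\,J\cdot\nabla u\big)\,dx .
\]
We have $\re a(v,v)=\Vert v\Vert_*^2$. The associated operator
\begin{equation}\label{e16}
\CP_\tau=-\varepsilon^{-1}\rho^{-1}\div\circ\rho\nabla-\rho^{-1}J\cdot\nabla
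\end{equation}
is sectorial and has a compact resolvent. It vanishes on constants and preserves the measure $\rho\,dx$. Define $\mathcal L:L^2(\rho\,dx)\to\C^V$ by $(\mathcal Lv)_i=\int\omega_iv\,dx$. This map is uniformly bounded, and its adjoint sends the $i$-th basis vector to $\omega_i/\rho$.

\begin{lemma}\sl \label{l5}
There is a linear map $\C^V\ni u\mapsto\varphi_u\in C_0^\infty(\R^d)$, with supports in a fixed compact set, such that $\mathcal L\varphi_u=u$ and, for $u,u'\in\C^V$ and $v\in\mathcal V$,
\begin{gather}
\Vert\varphi_u\Vert_{L^\infty}+\Vert\varphi_u\Vert_*=\CO(|u|),\qquad\<\varphi_u,\varphi_{u'}\>=\sum_i\varpi_iu_i\overline{u_i'}+o(1)|u||u'|,\label{e17}\\
a(\varphi_u,v)=\sum_i\varpi_i(Q_\tau u)_i\,\overline{(\mathcal Lv)_i}+o(1)|u|\,\Vert v\Vert_* .\label{e18}
\end{gather}
Moreover,
\begin{equation}\label{e19}
\varepsilon^{-1}\Vert v\Vert^2=\int\hr\,|v|^2\le Ch\Vert v\Vert_*^2\qquad\text{if }\mathcal Lv=0 .
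\end{equation}
\end{lemma}

\begin{proof}
For $e=(i,j)$, set $\beta_e=F_{ij}u_j-F_{ji}u_i$ and let $y_e$ be the solution on $[0,1]$ of
\[
c_ey_e'+J_ey_e=\beta_e,\qquad y_e(0)=u_i .
\]
Since $e^{-J_e/c_e}=F_{ji}/F_{ij}$, we find $y_e(1)=u_j$. This is the exponential fitting of \cite{SG69}. Let $\Theta(t)=\int_{-\infty}^t\widetilde G_1$.

The set $\Omega=\{f<S+2\eta^2\}$ does not meet the lateral faces $|\xi|=2\eta$ of the $C_e$. Under the flow of $-\nabla f$, each point of $\Omega$ converges to a minimum, except those of the discs $\Omega\cap C_e\cap\{t=0\}$. The two halves of $\Omega\cap C_e$ converge to $m_i$ and $m_j$. We can therefore define a smooth function on $\Omega$ which equals $y_e(\Theta(t))$ in $C_e$, and which equals $u_i$ at the points outside the $C_e$ that converge to $m_i$. We multiply it by $\zeta(f)$, where $\zeta$ is equal to $1$ on $]-\infty,S+\eta^2]$ and supported in $]-\infty,S+2\eta^2[$. This defines $\varphi_u$.

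By \eqref{e13}, \eqref{e14}, (b) and (c), we have, modulo negligible fields and for $|u|\le1$,
\[
\hr\,\nabla\varphi_u=\sum_ec_ey_e'(\Theta)Z_e,\qquad\varphi_uJ=\sum_eJ_ey_e(\Theta)Z_e .
\]
The first relation gives the bound on $\Vert\varphi_u\Vert_*$. The rest of \eqref{e17} and the identity $\mathcal L\varphi_u=u$ hold because $\varphi_u$ is bounded and equals $u_i$ on the support of $\chi_i$. Adding the two relations, we see that $\hr\,\nabla\varphi_u+\varphi_uJ-\sum_e\beta_eY_e$ is negligible. By the Cauchy--Schwarz inequality and \eqref{e14},
\[
a(\varphi_u,v)=\sum_{e=(i,j)}\beta_e\,\overline{\big((\mathcal Lv)_j-(\mathcal Lv)_i\big)}+o(1)|u|\,\Vert v\Vert_* .
\]
The coefficient of $\overline{(\mathcal Lv)_i}$ is $\sum_j(F_{ji}u_i-F_{ij}u_j)=\varpi_i(Q_\tau u)_i$, which proves \eqref{e18}.

Finally, there is $c>0$ such that the Witten Laplacian $d_f^*d_f$ has exactly $|V|$ eigenvalues in $[0,ch]$ for $h$ small \cite{HS85}. After normalization, the functions $\chi_ie^{-f/h}$ are orthonormal and have exponentially small energy. Their span is therefore at distance $o(1)$ from the corresponding spectral subspace, and $d_f^*d_f\ge ch/2$ as a form on their orthogonal complement. Applying this to $ve^{-f/h}$ gives \eqref{e19}, since $k_\tau$ is bounded above and below.
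\end{proof}

\begin{proposition}\sl \label{p3}
For $h$ small enough, the family $(\CP_\tau)_{\tau\in\CB}$ is admissible. The associated maps are $\ell\mathcal L$ and $\mathcal L^*\diag(\varpi)\,\iota$, where $\ell$ and $\iota$ are those of Proposition \ref{p2}.
\end{proposition}

\begin{proof}
We first localize the eigenvalues. Write $g\in\mathcal V$ as $\varphi_u+v$ with $u=\mathcal Lg$ and $\mathcal Lv=0$. Then $|u|\le C\Vert g\Vert$ and $\Vert v\Vert_*\le\Vert g\Vert_*+C\Vert g\Vert$. From \eqref{e15}, \eqref{e17} and \eqref{e19},
\[
\int\frac{|J|^2|g|^2}{\hr}\le C|u|^2+\frac Ch\int\hr\,|v|^2\le C\big(\Vert g\Vert^2+\Vert g\Vert_*^2\big).
\]
Thus $|\im a(g,g)|\le C\Vert g\Vert_*(\Vert g\Vert+\Vert g\Vert_*)$. It follows that the eigenvalues of $\CP_\tau$ in $\{\re z\le R\}$ lie inside a rectangle $\mathcal K=[-1,R]+\mathrm{i}[-C',C']$, with $C'$ independent of $h$ and $\tau$.

Let $z$ be near $\mathcal K$. By \eqref{e19}, the form $a_z=a-z\<\cdot,\cdot\>$ satisfies $\re a_z(v,v)\ge\frac12\Vert v\Vert_*^2$ on $\mathcal V_0=\mathcal V\cap\ker\mathcal L$. Hence the Grushin problem
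\[
(\CP_\tau-z)g-\mathcal L^*\lambda=g_0,\qquad\mathcal Lg=u
\]
has a unique solution $(g,\lambda)$ for all data $(g_0,u)$. Indeed, $g=\varphi_u+v$, where $v\in\mathcal V_0$ is determined by the Lax--Milgram lemma. The functional $a_z(g,\cdot)-\<g_0,\cdot\>$ then vanishes on $\mathcal V_0$, so it factors through $\mathcal L$. For $g_0=0$, write $\lambda=E(z)u$. The matrix $E(z)$ is holomorphic in $z$ and continuous in $\tau$. By the usual properties of Grushin problems \cite{SZ07}, the eigenvalues of $\CP_\tau$ near $\mathcal K$ are the zeros of $\det E$, with the same algebraic multiplicities, and
\begin{equation}\label{e20}
\mathcal L(\CP_\tau-z)^{-1}\mathcal L^*=E(z)^{-1}.
\end{equation}

We now estimate $E$. When $g_0=0$, we have $a_z(v,v)=-a_z(\varphi_u,v)$. By \eqref{e18} and \eqref{e19}, the right-hand side is $o(1)|u|\Vert v\Vert_*$, so that $\Vert v\Vert_*=o(1)|u|$. The second expression of $a$, together with \eqref{e15}, \eqref{e17} and \eqref{e19}, gives $|a_z(v,\varphi_{u'})|\le C\Vert v\Vert_*|u'|$. Consequently,
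\[
\sum_i(E(z)u)_i\,\overline{u_i'}=a_z(\varphi_u+v,\varphi_{u'})=a_z(\varphi_u,\varphi_{u'})+o(1)|u||u'| .
\]
Using \eqref{e17} and \eqref{e18} once more, we obtain
\[
E(z)=\diag(\varpi)(Q_\tau-z)+o(1)\qquad\text{uniformly near }\mathcal K .
\]
If $C'$ is large, $Q_\tau$ has $n+1$ eigenvalues inside $\mathcal K$, of which $n$ are inside $\gamma$, and none on $\partial\mathcal K\cup\gamma$. By Rouch\'e's theorem, the same is true of $\CP_\tau$. The eigenvalue outside $\gamma$ is $0$, since $\CP_\tau1=0$. This is condition $1)$. By \eqref{e20}, the matrices $M_0$ and $M_1$ of $\CP_\tau$ converge uniformly to those of $Q_\tau$, and condition $2)$ follows.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s6}

Assume first that $M=\R^d$. Fix $h$ small, and let $\tau$ be given by Proposition \ref{p3} and Lemma \ref{l3}. In the variable $\varepsilon^{1/2}x$, the operator \eqref{e16} takes the form $-\Delta+b\cdot\nabla$, and $b$ is a positive multiple of the position outside a compact set. This proves the theorem in this case.

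Let now $(M,\mathbf g)$ be closed. We perform the same construction in a very small ball of $M$. Equip $M$ with the metric $\mathbf g_h=\varepsilon^{-1}\mathbf g$, and let $r$ be the $\mathbf g_h$-distance to a fixed point. Choose $r_0\ge1$ such that $f-|x|^2$, $k_\tau-1$, $J$, the $\omega_i$ and the $\varphi_u$ are supported in $\{|x|<r_0\}$. For $h$ small, normal coordinates identify $\{r\le r_0+1\}$ with a Euclidean ball, on which $\mathbf g_h=I+\CO(\varepsilon)$. We extend $f$ from this ball to a smooth function on $M$ with $|f-r^2|\le h$ on $\{r\ge r_0\}$, and we extend $k_\tau$ by $1$.

We define $\rho$, $\hr$ and the norms as before, with the gradient and the volume of $\mathbf g_h$. The map $\mathcal L$ and the term $\int uJ\cdot\nabla\overline v\,dx$ of the form $a$ keep their expressions in the coordinates. In particular, this term is still antisymmetric. As $\varepsilon^{-1}\Delta_{\mathbf g_h}=\Delta_{\mathbf g}$, the associated operator $\CP_\tau$ is $-\Delta_{\mathbf g}$ plus a smooth real vector field.

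The estimates \eqref{e15}, \eqref{e17} and \eqref{e18} remain true. They only involve the ball $\{r\le r_0\}$, where the scalar product and the symmetric part of $a$ have changed by a relative error $\CO(\varepsilon)$. It remains to check \eqref{e19}. By the Laplacian comparison theorem, $\Delta_{\mathbf g_h}r\le C$ on $\{r>1/2\}$ in the sense of distributions, uniformly in $h$. If $v$ is smooth and vanishes on $\{r\le r_0\}$, an integration by parts gives
\[
\int\Big(\frac{4r}h-C\Big)|v|^2e^{-2r^2/h}\le2\int|v|\,|\nabla v|\,e^{-2r^2/h}.
\]
Hence $\int\hr\,|v|^2\le Ch^2\Vert v\Vert_*^2$ for such $v$. Let now $\mathcal Lv=0$, and let $\chi_0(r)$ be a fixed cutoff, equal to $1$ for $r\le r_0$ and supported in $\{r<r_0+1\}$. We apply the Euclidean inequality \eqref{e19} to $\chi_0v$ and the previous one to $(1-\chi_0)v$. This yields
\[
\int\hr\,|v|^2\le Ch\Vert v\Vert_*^2+Ch\int\hr\,|v|^2,
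\]
and \eqref{e19} follows for $h$ small.

The proof of Proposition \ref{p3} uses only these estimates. So the family $(\CP_\tau)$ on $M$ is admissible for $h$ small, and Lemma \ref{l3} concludes the proof of Theorem \ref{t1}. \qed

\section{Proof of Theorem \ref{t2}}\label{s7}

In this section, all the fields are smooth and real, and depend continuously on $\tau\in\CB$ in the $C^\infty$ topology. We start from the admissible family of Section \ref{s6}, with $h$ fixed. Its invariant probability measures are smooth and positive. By Moser's theorem \cite{Mo65}, whose construction is continuous in parameters, they are mapped to $\mu$ by a continuous family of diffeomorphisms of $M$. Transporting the operators and the maps $\iota_\tau,\ell_\tau$, we obtain an admissible family on $L^2(\mu)$ of the form $P[K^0]$, where
\[
P[K]u=-\div_\mu(K\,du)+Z\cdot du,\qquad(K\,du)^i=\sum_jK^{ij}\partial_ju .
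\]
Here $K^0$ is a symmetric positive definite contravariant tensor and $\div_\mu Z=0$. The field $Z$ and the maps $\iota_\tau,\ell_\tau$ will no longer change.

The invariant measure is now the right one, but the diffusion tensor is not. We will replace the difference by rapidly oscillating shear flows, which act as an additional diffusion. The next lemma is a case of the lamination formula of homogenization theory \cite{MT97}. We prove it in the form that we need.

\begin{lemma}\sl \label{l6}
Let $K$ be a tensor with positive definite symmetric part. Let $X$ be a vector field supported in a fixed compact subset of a chart, in which its first component vanishes. If $P[K+X\otimes X]$ is admissible, there is an antisymmetric tensor $H$ such that $P[K+H]$ is admissible.
\end{lemma}

\begin{proof}
Write $P=P[K+X\otimes X]$ and $P_k=P[K+H_k]$, where
\[
H_k=\sqrt{2K^{11}}\,\cos(kx_1)\,(\partial_1\otimes X-X\otimes\partial_1).
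\]
The $H_k$ are antisymmetric and uniformly bounded. Therefore the numerical ranges of the $P_k$ lie in a fixed sector, and $(P_k+1)^{-1}:H^{-1}\to H^1$ is bounded uniformly in $k$ and $\tau$. For $u$ smooth, set
\[
u_k=u-k^{-1}\sqrt{2/K^{11}}\,\sin(kx_1)\,Xu .
\]
Since $X^1=0$, a direct computation gives
\[
(K+H_k)\,du_k=(K+X\otimes X)\,du+\cos(kx_1)W_1+\cos(2kx_1)W_2+\CO(k^{-1})
\]
uniformly, with
\[
W_1=\sqrt{2K^{11}}\big((Xu)\partial_1-(\partial_1u)X\big)-\sqrt{2/K^{11}}\,(Xu)\,K\,dx_1,\qquad W_2=(Xu)X .
\]
The first components of $W_1$ and $W_2$ vanish. Thus $\div_\mu(\cos(jkx_1)W_j)=\cos(jkx_1)\div_\mu W_j$, which is $\CO(k^{-1})$ in $H^{-1}$. The same bound holds for $Z\cdot d(u_k-u)=\div_\mu((u_k-u)Z)$. Hence
\[
(P_k+1)u_k=(P+1)u+\CO(k^{-1})\qquad\text{in }H^{-1}.
\]
Take $u=(P+1)^{-1}g$ with $g$ smooth. By elliptic regularity, $u$ is bounded in $C^\infty$ uniformly in $\tau$. We deduce that $(P_k+1)^{-1}g\to(P+1)^{-1}g$ in $L^2$, uniformly in $\tau$. These resolvents are uniformly bounded from $H^{-1}$ to $L^2$, and the embedding $L^2\subset H^{-1}$ is compact. So the convergence holds for the operator norm on $L^2$, uniformly in $\tau$.

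The eigenvalues of $P_k$ in $\{\re z\le R\}$ stay in a fixed rectangle, because of the uniform sector. The spectral projectors associated with this rectangle and with $\gamma$ converge in norm, and so do the matrices $M_0$ and $M_1$. Since $P_k1=0$, the family $P_k$ is admissible for $k$ large.
\end{proof}

Choose $\kappa_0>0$ such that $K^0-\kappa_0\mathbf g^{-1}$ is positive definite for all $\tau\in\CB$, and let $0<\kappa\le\kappa_0$. We use Nash's decomposition \cite{Na54}. Near a compact set of positive definite matrices, one can write $\Xi=\sum_jc_j(\Xi)^2\,v_j\otimes v_j$, with finitely many fixed vectors $v_j\ne0$ and smooth functions $c_j$. With a partition of unity by squares, this gives
\[
K^0=\kappa\mathbf g^{-1}+\sum_{j=1}^mX_j\otimes X_j,
\]
where each $X_j$ is supported in a chart and has a fixed direction there. As $d\ge2$, a linear change of coordinates makes the first component of $X_j$ vanish.

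We apply Lemma \ref{l6} successively to $X_m,\dots,X_1$. At each step, the antisymmetric tensors already introduced are included in $K$. We end up with an admissible family $P[\kappa\mathbf g^{-1}+H]$, where $H$ is antisymmetric. In coordinates, the operator $u\mapsto\div_\mu(H\,du)$ is the vector field with components $\mu^{-1}\sum_i\partial_i(\mu H^{ij})$, whose $\mu$-divergence vanishes. Thus $P[\kappa\mathbf g^{-1}+H]=-\kappa\Delta_\mu+b\cdot\nabla$ with $\div_\mu b=0$, and Theorem \ref{t2} follows from Lemma \ref{l3}. \qed

\section{Proof of Theorem \ref{t3}}\label{s8}

We apply Sections \ref{s4} and \ref{s5} to $\frac\pi2A$ and $\frac\pi2R$. For each small $h$, Proposition \ref{p3} and Lemma \ref{l3} give $\tau=\tau(h)\in\CB$ such that $\CP_\tau^{\le\pi R/2}\simeq0\oplus\frac\pi2A$. We set
\[
f_h=f-\frac h2\log k_\tau,\qquad b_h=-hJ/\hr .
\]
Then \eqref{e3} follows from \eqref{e15}. The weight $\rho$ is a constant multiple of $e^{-2f_h/h}$, so $\div J=0$ gives $\div(e^{-2f_h/h}b_h)=0$, that is $h\div b_h=2b_h\cdot\nabla f_h$. From \eqref{e16},
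\[
e^{-f_h/h}\circ h^2\varepsilon\CP_\tau\circ e^{f_h/h}=d_{f_h}^*d_{f_h}+b_h\cdot d_{f_h}=d_{f_h}^*d_{f_h}+\frac12\big(b_h\cdot h\nabla+h\div\circ\,b_h\big).
\]
Since $h^2\varepsilon=\frac2\pi he^{-2S/h}$, this proves Theorem \ref{t3}. \qed

\end{document}
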